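# Two fixed announcements make epistemic model checking PSPACE-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Haan and van de Pol proved that model checking for dynamic epistemic logic (DEL) is PSPACE-hard for semi-private announcements, two agents and three variables. In their reduction the model, the announcements and the final formula all depend on the input. We show that all three can be fixed. There are two semi-private announcements, over two agents and one variable $p$, for which the following problem is PSPACE-complete: given a sequence of them, applied to a fixed two-world model, does the first agent know $p$ at the end?

We also determine when the complexity drops. If the agents are linearly ordered, in $h$ levels, by how well they observe events, then single-pointed S5 model checking is $\Delta^p_{h+1}$-complete with postconditions and, for $h\ge2$, $\Delta^p_h$-complete without them. The case $h=1$ settles a problem left open by de Haan and van de Pol.

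## 1. Introduction

All models and event models in this paper are finite and S5, and all updates are single-pointed.

The *semi-private announcement* $(A;\varphi_0,\varphi_1)$ is the event model with events $0,1$, preconditions $\varphi_0,\varphi_1$, no postconditions, and designated event $0$. Exactly the agents in the *audience* $A$ distinguish the two events.

### Previous results

DEL model checking is PSPACE-complete (Aucher and Schwarzentruber [AS]). The upper bound also holds with postconditions; see [PRS] and [HP, §3]. Hardness was extended to:

- two-agent S5 models with multi-pointed updates [ES];
- single-pointed updates over general frames [BJS];
- single-pointed S5 updates with unboundedly many agents [PRS].

The strongest PSPACE-hardness result for single-pointed S5 updates that I know is due to de Haan and van de Pol.

> **[HP, Theorem 4].** Deciding $M,w\models[\mathcal E_1]\cdots[\mathcal E_n]\chi$ is PSPACE-hard for two agents, three variables and semi-private announcements $\mathcal E_i$.

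There the size of $M$, the number of different announcements, their preconditions, and $\chi$ all grow with the input.

Bounds on the event models and on $\chi$ were studied by van de Pol, van Rooij and Szymanik [PRS], whose parameterized classification was completed by Bolander and Lequen [BL]. To my knowledge, the lower bounds known when these quantities are all constant are at the level of NP-hardness.

For one agent, [HP] prove membership in P without postconditions and $\Delta^p_2$-hardness with postconditions. They ask for an upper bound in the latter case.

### New results

Let $M_0$ be the model with two worlds that neither of the agents $a,b$ can distinguish, with $p$ true only in the designated world $w$. For a word $u=\gamma_1\cdots\gamma_n$ of announcements, write $[u]$ for $[\gamma_1]\cdots[\gamma_n]$.

**Theorem 1.** There are semi-private announcements $\alpha$, with audience $\{a\}$, and $\beta$, with audience $\{b\}$, whose preconditions are epistemic formulas in the single variable $p$, such that
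$$\{\,u\in\{\alpha,\beta\}^* : M_0,w\models[u]K_ap\,\}$$
is PSPACE-complete.

Unless $\mathrm{PSPACE}=\Delta_2^p$, the numbers of agents, variables, worlds, announcements and events per announcement are all minimal (Section 7). The four preconditions have constant size, which I have not tried to minimize.

Now fix a finite set of agents and a preorder $\preceq$ on it. An event model *respects* $\preceq$ if $c\preceq d$ implies ${\sim_d}\subseteq{\sim_c}$. Thus $d$ observes events at least as well as $c$.

Let $\mathrm{MC}^{\rm post}(\preceq)$ be the model checking problem for DEL formulas whose event models all respect $\preceq$. Let $\mathrm{MC}(\preceq)$ be its restriction to event models without postconditions. The initial S5 model is arbitrary, and updates may be nested anywhere, including inside preconditions.

**Theorem 2.** The complexity of these problems is as follows.

| preorder $\preceq$ | $\mathrm{MC}(\preceq)$ | $\mathrm{MC}^{\rm post}(\preceq)$ |
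|---|---|---|
| total, one equivalence class | in P | $\Delta^p_2$-complete |
| total, $h\ge2$ equivalence classes | $\Delta^p_h$-complete | $\Delta^p_{h+1}$-complete |
| not total | PSPACE-complete | PSPACE-complete |

The lower bounds for $\mathrm{MC}(\preceq)$ hold with one variable, for a sequence of semi-private announcements followed by an epistemic formula.

The middle row and the $\Delta^p_2$ upper bound are new. The latter answers the question of [HP]. The $\Delta^p_2$ lower bound, the one-agent polynomial bound, and the last row with three variables are from [HP].

**Corollary 3.** Fix a family $\mathcal F$ of audiences, and allow as updates only semi-private announcements to members of $\mathcal F$. If $\mathcal F$ is not a chain under inclusion, model checking is PSPACE-complete. If $\mathcal F$ is a chain with $k\geq1$ members other than $\emptyset$ and the set of all agents, it is $\Delta^p_{k+1}$-complete.

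### Ideas used from elsewhere

Viewing worlds as edges is the two-agent case of simplicial semantics [GLR]. Naming objects by path lengths, and representing an assignment by the worlds that survive, follow [PRS, HP]. The lexicographic argument in Section 6 generalizes [HP, Theorem 1]. Ordering agents by observation is the "hierarchical information" condition from game theory [PR], used for DEL games in [MPS].

## 2. Definitions

A model $M$ consists of a set $W$ of worlds, an equivalence relation $\sim_c$ for each agent $c$, and a valuation. An event model $\mathcal E$ consists of a set of events, equivalence relations $\sim_c$, a precondition $\mathrm{pre}(e)$ for each event, and a consistent set of literals $\mathrm{post}(e)$.

The worlds of $M\otimes\mathcal E$ are the pairs $(v,e)$ with $M,v\models \mathrm{pre}(e)$. Its relations are defined coordinatewise. The valuation of $(v,e)$ is that of $v$, overwritten by $\mathrm{post}(e)$.

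Formulas are built from variables using Boolean connectives, the possibility operators $\hat K_c$, and updates $[\mathcal E,e]$. We put $K_c=\neg\hat K_c\neg$. The formula $[\mathcal E,e]\theta$ holds at $v$ if $\mathrm{pre}(e)$ fails at $v$ or $\theta$ holds at $(v,e)$ in $M\otimes\mathcal E$. A formula without updates is *epistemic*. All formulas are invariant under bisimulation.

Input formulas are syntax trees, with the event model written out at each update. The public announcement of $\varphi$ is $(A;\varphi,\bot)$, for any $A$. As usual, $\Sigma_0^p=\mathrm P$ and $\Delta^p_{k+1}=\mathrm P^{\Sigma^p_k}$.

## 3. Two-agent models as graphs

A model for agents $a,b$ and the variable $p$ is the same thing as an edge-coloured bipartite multigraph without isolated vertices:

- the *left* vertices are the $a$-classes, and the *right* vertices are the $b$-classes;
- each world is an edge joining its two classes;
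- an edge is *red* if $p$ holds there, and *black* otherwise.

Agent $a$ owns side $L$ and agent $b$ owns side $R$. The side opposite to $s$ is $\bar s$. A formula defines a set of edges in each graph.

**Lemma 4.** Let $\mathrm{Del}$ and $\mathrm{Copy}$ be formulas, and let $c$ own side $s$. The announcement $(\{c\};\neg\mathrm{Del},\mathrm{Copy})$ acts as follows.

1. Each vertex $v$ on side $s$ gets a copy $v'$. For each edge $vx$ in $\mathrm{Copy}$, an edge $v'x$ of the same colour is added.
2. The old edges in $\mathrm{Del}$ are deleted.
3. Isolated vertices are discarded.

*Proof.* Agent $c$ distinguishes the two events, so each of its classes splits into a part $v$ for event $0$ and a part $v'$ for event $1$. The other agent's classes do not split. ∎

### Definable properties

An edge property is *definable* if an epistemic formula expresses it. A vertex property $Q$ is definable if there are epistemic formulas $\lambda,\rho$ expressing "my left end has $Q$" and "my right end has $Q$".

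Both notions are closed under Boolean operations. Being a left vertex is defined by $(\top,\bot)$. Being incident to an edge satisfying $\varphi$ is defined by $(\hat K_a\varphi,\hat K_b\varphi)$. If $(\lambda,\rho)$ defines $Q$, then $(\hat K_a\rho,\hat K_b\lambda)$ defines "has a neighbour with $Q$". Iterating the last construction gives:

> **(G)** If $Q$ is definable, then a single formula expresses "some vertex has $Q$" at every edge of every graph of diameter at most 4.

The *rank* of a vertex is the length of a shortest red path from it to a vertex with no black edge. It is $\infty$ if there is no such path. "Rank at most $i$" is defined by
$$\lambda_0=K_ap,\qquad \lambda_{i+1}=K_ap\vee\hat K_a(p\wedge\rho_i),$$
$$\rho_0=K_bp,\qquad \rho_{i+1}=K_bp\vee\hat K_b(p\wedge\lambda_i).$$
So "rank exactly $i$" has a definition of size $O(i+1)$.

For $k\ge2$, let $B_k$ be the following graph. Its vertices are $f_0,\dots,f_k$, with $f_i$ on the left iff $i$ is even. It has

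- a red edge $f_if_{i+1}$ for each $0\le i<k$;
- a black edge $f_if_j$ for all $1\le i<j\le k$ of opposite parity.

Only $f_0$ has no black edge, so $f_i$ has rank $i$. An edge is determined by its colour and the ranks of its ends. Hence every set of edges of $B_k$ is defined in $B_k$ by some formula.

## 4. Proof of Theorem 1

Membership in PSPACE is known. For hardness, we first decide quantified Boolean formulas on a graph machine with finitely many instructions. We then simulate the machine by two announcements. Finally, we make the same two announcements build the machine from $M_0$.

### 4.1 A graph machine

A *state* is a finite simple bipartite graph, with sides $L,R$, whose vertices carry the unary predicates
$$T,\ S,\ D_0,\ D_1,\ D_2,\ X,\ Y,\ C,\ F,\ Z,\ U.$$
*Tests* are built from these predicates and $\top$ using Boolean connectives and $\Diamond$. The test $\Diamond\theta$ holds at a vertex if some neighbour satisfies $\theta$. There are four kinds of instruction.

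- $\mathsf{set}_s(\pi,\theta)$: simultaneously at all vertices on side $s$, give the predicate $\pi$ the current value of $\theta$.
- $\mathsf{twin}_s(\theta)$: for each vertex on side $s$ satisfying $\theta$, add a copy with the same neighbours and predicates, except that $Z$ is false at the copy.
- $\mathsf{cut}(\theta,\theta')$: delete every edge with one end satisfying $\theta$ and the other satisfying $\theta'$.
- $\mathsf{accept}(\theta)$: halt, and accept iff some vertex satisfies $\theta$.

A *program* is a sequence of instructions in which exactly the last is an $\mathsf{accept}$. Programs start in the state $H_0$, which is a single edge. Its left end satisfies just $T,D_1$, and its right end satisfies just $S,D_0$.

**Lemma 5.** There is a finite set $\mathcal I$ of instructions with the following property. Given $\Phi=Q_1x_1\cdots Q_nx_n\,\psi$, with $\psi$ in CNF, one can compute in polynomial time a program over $\mathcal I$ that accepts iff $\Phi$ is true.

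*Proof.* Write $\pi:=\theta$ for the sequence
$$\mathsf{set}_L(U,\theta);\ \mathsf{set}_R(U,\theta);\ \mathsf{set}_L(\pi,U);\ \mathsf{set}_R(\pi,U).$$
We use $U$ nowhere else, so this is a simultaneous assignment at all vertices. Indices of $D$ are taken modulo 3.

Call a state a *$k$-tree* if the following hold.

- Its graph is a complete binary tree, with leaves at height $0$ and root at height $k$, together with one more vertex attached to the root. This vertex is the *top*, and has height $k+1$.
- $T$ holds exactly at the top, and $S$ exactly at the root.
- $D_j$ holds exactly at heights congruent to $j$ modulo 3.
- Of any two siblings, exactly one satisfies $X$.

Thus $H_0$ is a $0$-tree.

*Growing the tree.* Put $\mathit{low}=\neg T\wedge\neg S$. The following lines turn a $k$-tree into a $(k+1)$-tree.

1. $Z:=\top;\ \mathsf{twin}_L(S);\ \mathsf{twin}_R(S);\ \mathsf{cut}(\neg Z,\neg T)$.
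2. $S:=T;\ T:=\neg Z;\ D_k:=D_k\wedge Z;\ D_{k+2}:=D_{k+2}\vee\neg Z$.
3. $Z:=\top;\ \mathsf{twin}_L(\mathit{low});\ \mathsf{twin}_R(\mathit{low});\ \mathsf{cut}(\mathit{low}\wedge Z,\ \mathit{low}\wedge\neg Z)$.
4. $X:=(\Diamond S\wedge Z)\vee(\neg\Diamond S\wedge X)$.

Line 1 makes one copy of the root and leaves it adjacent only to the top. Line 2 labels this copy as the new top, at height $k+2$, and labels the old top as the new root. Now $\mathit{low}$ holds exactly on the old binary tree.

In line 3, each edge $xy$ of that tree gives rise to the four edges $xy,x'y,xy',x'y'$, and the cut removes $x'y$ and $xy'$. This leaves two copies of the old binary tree, both attached to the new root. Line 4 gives their two roots different values of $X$, and does not change $X$ below them.

Repeating these lines, we build an $n$-tree.

*Evaluating $\psi$.* A vertex $v$ at height $n-i$ determines an assignment to $x_1,\dots,x_i$. The value of $x_j$ is the value of $X$ at the ancestor of $v$ at height $n-j$, where $v$ counts as its own ancestor. For $i<n$, the two children of $v$ determine the two extensions of this assignment to $x_{i+1}$.

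Define
$$\mathrm{up}\,\theta=\bigvee_{j=0}^2\bigl(D_j\wedge\Diamond(D_{j+1}\wedge\theta)\bigr),\qquad
\mathrm{down}\,\theta=\bigvee_{j=0}^2\bigl(D_j\wedge\Diamond(D_{j-1}\wedge\theta)\bigr).$$
These say that the parent, respectively some child, satisfies $\theta$.

Execute $F:=\top$. Then, for each clause of $\psi$, do the following.

- Execute $C:=\neg\top$.
- For each literal of the clause, say on the variable $x_i$, execute $Y:=X$ or $Y:=\neg X$ according to its sign. Execute $Y:=\mathrm{up}\,Y$ exactly $n-i$ times, so that $Y$ at each leaf is the value of the literal. Then execute $C:=C\vee Y$.
- Execute $F:=F\wedge C$.

Now $F$ holds at a leaf iff its assignment satisfies $\psi$.

*Evaluating the quantifiers.* For $i=n,\dots,1$, execute $F:=\mathrm{down}\,F$ if $Q_i=\exists$, and $F:=\neg\,\mathrm{down}\,\neg F$ if $Q_i=\forall$. By induction, after the step for $i$, the predicate $F$ holds at a vertex of height $n-i+1$ iff its assignment satisfies $Q_ix_i\cdots Q_nx_n\psi$. Finish with $\mathsf{accept}(S\wedge F)$.

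The program has polynomial length. Its instructions come from a finite set that does not depend on $\Phi$. ∎

### 4.2 Simulating the machine

Write $\mathcal I=\{I_1,\dots,I_{N-1}\}$. Give each instruction an *acting side*. This is $s$ for $\mathsf{set}_{\bar s}$ and for $\mathsf{twin}_s$, and it is $L$ for $\mathsf{cut}$ and $\mathsf{accept}$.

Fix $m$ large enough to choose the following pairwise distinct vertices among $f_1,\dots,f_m$. On each side $s$, choose

- two vertices $\mu_s$ and $\eta_s$;
- a vertex $c_s(\pi)$ for each predicate $\pi$;
- a vertex $t_s(j)$ for each $j\in\mathbb Z_N$.

Let $H$ be a state and let $y_L,y_R\in\mathbb Z_N$ be two *counters*. The *encoding* $G(H,y_L,y_R)$ is $B_m$ together with the following new vertices and black edges.

- **Data.** Add the vertices and edges of $H$. Join each data vertex on side $s$ to $\mu_{\bar s}$.
- **Registers.** For each $s$ and $\pi$, add a vertex $r_s(\pi)$ on side $s$. Join it to $c_{\bar s}(\pi)$ and to the data vertices on side $\bar s$ that satisfy $\pi$.
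- **Tokens.** For each $s$, add a vertex $z_s$ on side $s$. Join it to $t_{\bar s}(y_s)$.

Every encoding has diameter at most 4. Indeed, $f_1,\dots,f_m$ are pairwise at distance at most 2, and every other vertex is adjacent to one of them.

Each of the following is definable by formulas that work in all encodings.

1. *The vertex $f_i$.* It is the only vertex of rank $i$, since the added vertices have rank $\infty$.
2. *The set of data vertices, each register, and each token.* The added vertices are exactly those with no red edge. Each has exactly one neighbour in $B_m$, and this neighbour determines its role.
3. *The data vertices satisfying a given test in $H$.* The predicate $\pi$ means "has a neighbour $r_L(\pi)$ or $r_R(\pi)$". The test $\Diamond\theta$ means "has a data neighbour satisfying $\theta$".
4. *The global conditions "$y_s=j$" and "some data vertex satisfies $\theta$".* These follow from 1–3 and (G).

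Put $\gamma_L=\alpha$ and $\gamma_R=\beta$. We now specify the sets $\mathrm{Del}$ and $\mathrm{Copy}$ of $\gamma_s$ on encodings.

Say that $\gamma_s$ *executes* $I_j$ if $y_s=0$, $y_{\bar s}=j\neq0$, and $I_j$ has acting side $s$. Otherwise it executes nothing.

In every case, $\mathrm{Del}$ contains the edge at $z_s$, and $\mathrm{Copy}$ contains the black edge from $\eta_s$ to $t_{\bar s}(y_s+1)$. Their remaining members depend on the instruction executed.

| executed | further edges in Del | further edges in Copy |
|---|---|---|
| nothing | none | none |
| $\mathsf{set}_{\bar s}(\pi,\theta)$ | all edges at $r_s(\pi)$ | the black edges from $\mu_s$ to $c_{\bar s}(\pi)$ and to the data vertices satisfying $\theta$ |
| $\mathsf{twin}_s(\theta)$ | none | all edges at side-$s$ data vertices satisfying $\theta$, except those to $r_{\bar s}(Z)$ |
| $\mathsf{cut}(\theta,\theta')$ | the edges of $H$ that the instruction deletes | none |
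| $\mathsf{accept}(\theta)$ | all black edges if some data vertex satisfies $\theta$, and otherwise none | none |

There are finitely many cases. By 1–4, both sets are therefore defined on all encodings by fixed epistemic formulas.

**Lemma 6.** Apply $\gamma_s$ to $G(H,y_L,y_R)$, and suppose that it does not execute an $\mathsf{accept}$. The result is the encoding in which $y_s$ has increased by one modulo $N$, the counter $y_{\bar s}$ is unchanged, and the executed instruction, if any, has been applied to $H$.

*Proof.* We use Lemma 4. No edge of $B_m$ is deleted. The old token $z_s$ disappears, and the copy of $\eta_s$ is a token attached to $t_{\bar s}(y_s+1)$.

For $\mathsf{set}_{\bar s}(\pi,\theta)$, the old register $r_s(\pi)$ disappears. The vertex $\mu_s$ is adjacent to all data vertices on side $\bar s$. Its copy is therefore adjacent exactly to $c_{\bar s}(\pi)$ and to the data vertices on side $\bar s$ that satisfied $\theta$. This copy is the new register.

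For $\mathsf{twin}_s(\theta)$, each copy is adjacent to $\mu_{\bar s}$, so it is a data vertex. It has the same data neighbours as its original, and the same registers apart from $r_{\bar s}(Z)$.

The case of $\mathsf{cut}$ is immediate. In all cases, the remaining copies are isolated and are discarded. ∎

If $I_j$ is not an $\mathsf{accept}$ and has acting side $s$, put
$$u_j=\gamma_{\bar s}^{\,j}\ \gamma_s^{\,N}\ \gamma_{\bar s}^{\,N-j}.$$
Apply $u_j$ to $G(H,0,0)$. A letter can execute an instruction only when its own counter is $0$. This happens exactly twice. At the first $\gamma_{\bar s}$, the other counter is also $0$, so nothing is executed. At the first $\gamma_s$, the other counter is $j$, so $I_j$ is executed. Hence
$$u_j\ \text{ transforms }\ G(H,0,0)\ \text{ into }\ G(I_j(H),0,0).\tag{1}$$

### 4.3 Starting from two worlds

Name the left vertex of $M_0$ as $f_2$ and its right vertex as $f_1$. The designated world is the red edge $f_1f_2$.

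Fix $m'>m$ such that $G(H_0,0,0)$ is a subgraph of $B_{m'}$. To obtain such an $m'$, identify the added vertices of $G(H_0,0,0)$ with distinct vertices $f_i$, $i>m$, on the correct sides. All the black edges needed are then present in $B_{m'}$.

By Lemma 4, each of the following steps is a single announcement.

- **From $M_0$ to $B_2$.** On side $L$, copy the red edge and delete nothing. The new vertex is $f_0$.
- **From $B_k$ to $B_{k+1}$, for $2\le k<m'$.** On the side of $f_{k-1}$, copy the red edge $f_{k-1}f_k$ and all black edges at $f_{k-1}$. Delete nothing. The new vertex is $f_{k+1}$.
- **From $B_{m'}$ to $G(H_0,0,0)$.** On side $L$, delete all edges outside the subgraph and copy nothing.

Each edge set used here is definable in the graph to which it is applied.

The graphs $M_0,B_2,\dots,B_{m'}$ and all encodings have diameter at most 4. Among these graphs:

- $M_0$ is the only one with no vertex of rank $0$;
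- the encodings are the only ones having a vertex with no red edge;
- of the remaining graphs, $B_k$ is the only one with a vertex of rank $k$ and none of rank $k+1$.

By (G), each of these finitely many cases is recognized at every edge by a fixed formula.

We can now define the formulas $\mathrm{Del}$ and $\mathrm{Copy}$ of $\gamma_s$ by cases. On encodings, use the formulas of §4.2. On $M_0$ or $B_k$, use the step listed above if it acts on side $s$, and use $\bot$ for both formulas otherwise. This completes the definition of $\alpha$ and $\beta$, independently of any input. A fixed word $u_{\rm init}$ transforms $M_0$ into $G(H_0,0,0)$.

### 4.4 The reduction

Given $\Phi$, let $I_{j_1},\dots,I_{j_q}$ be the program from Lemma 5. Output
$$u=u_{\rm init}\ u_{j_1}\cdots u_{j_{q-1}}\ \beta^{\,j_q}\alpha .$$
The red edge $f_1f_2$ is never deleted, so every announcement in $u$ is executable at the designated world. Thus $M_0,w\models[u]K_ap$ iff $f_2$ has no black edge in the final graph.

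By (1) and Lemma 6, the last letter $\alpha$ executes the $\mathsf{accept}$ instruction on the final state of the program.

If the program accepts, all old black edges are deleted. The edges added by this last $\alpha$ have new left ends, so $f_2$ has no black edge. If the program rejects, the black edge $f_1f_2$ remains.

So $M_0,w\models[u]K_ap$ iff $\Phi$ is true. Truth of quantified Boolean formulas is PSPACE-complete [SM], and Theorem 1 follows. ∎

## 5. Upper bounds in Theorem 2

Let $\preceq$ be total. Number its equivalence classes as *levels* $1,\dots,h$, starting with the least informed. In each event model, the agents of level $\ell$ share one relation $\approx_\ell$, and
$${\approx_1}\supseteq\dots\supseteq{\approx_h}.$$
Let the input be $M,w_0,\Phi$. We will store the relevant knowledge of the agents up to level $\ell$ in a table of polynomial size. Passing between consecutive levels will cost one level of the polynomial hierarchy.

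### Contexts and selections

A *node* is an occurrence of a subformula of $\Phi$, possibly inside a precondition. The children of an update node $[\mathcal E,e]\theta$ are first the preconditions of $\mathcal E$ and then its *body* $\theta$.

The *context* $C(\psi)$ of a node $\psi$ is the set of update nodes whose body contains $\psi$. List a context $C$ from the outside in as $U_1,\dots,U_q$, with event models $\mathcal E_1,\dots,\mathcal E_q$. Nodes with context $C$ are evaluated in
$$M_C=M\otimes\mathcal E_1\otimes\dots\otimes\mathcal E_q.$$
The node $U_i$ and its preconditions have context $\{U_1,\dots,U_{i-1}\}$. It follows that the intersection of two contexts is an initial segment of both, and is again a context.

A *selection* $\sigma$ chooses an event at every update node. Write $\sigma\approx_\ell\tau$ if the chosen events are $\approx_\ell$-related at every update node.

For a context $D$, let $\sigma^D$ agree with $\sigma$ on $D$ and choose the designated events elsewhere. Then $(\sigma^D)^{D'}=\sigma^{D\cap D'}$.

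Put $\langle v,\sigma\rangle_C=(v,\sigma(U_1),\dots,\sigma(U_q))$. This tuple *exists* if it is a world of $M_C$.

### Tables

List the nodes of the form $\hat K_c\theta$ in post-order as $\kappa_1,\dots,\kappa_n$. The level of such a node is the level of $c$.

Suppose that $\kappa_j=\hat K_c\theta$ has level $\ell$ and context $C$. Let $\mathrm{val}_j(v,\sigma)$ be the truth value of the statement

> there are $v'\sim_c v$ and $\tau\approx_\ell\sigma$ such that $\langle v',\tau\rangle_C$ exists and satisfies $\theta$.

If $\langle v,\sigma\rangle_C$ exists, this is the truth value of $\kappa_j$ there.

The table $\mathrm{Tab}^i_\ell(\sigma)$ is indexed by the triples $(j,v,D)$ in which $j\le i$, the level of $\kappa_j$ is at most $\ell$, $v\in W$, and $D$ is a context. Its entry at $(j,v,D)$ is $\mathrm{val}_j(v,\sigma^D)$. Tables have polynomial size, and $\mathrm{Tab}^i_0(\sigma)$ is empty. They have two properties.

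- **(T1)** If $\sigma\approx_\ell\tau$, then $\mathrm{Tab}^i_\ell(\sigma)=\mathrm{Tab}^i_\ell(\tau)$. This holds because $\sigma^D\approx_{\ell'}\tau^D$ for all $\ell'\le\ell$.
- **(T2)** $\mathrm{Tab}^i_\ell(\sigma^D)$ can be read off from $\mathrm{Tab}^i_\ell(\sigma)$. This holds because $(\sigma^D)^{D'}=\sigma^{D\cap D'}$.

**Lemma 7.** Let $\kappa_j=\hat K_c\theta$ have context $C$. Given $v$, $\tau$ and $\mathrm{Tab}_h^{j-1}(\tau)$, one can decide in polynomial time whether $\langle v,\tau\rangle_C$ exists and satisfies $\theta$. Given any $\tau$ and $\mathrm{Tab}^n_h(\tau)$, one can decide $M,w_0\models\Phi$ in polynomial time.

*Proof.* The following procedure evaluates a node $\psi$ at an existing tuple of the form $\langle v,\tau^D\rangle_{C(\psi)}$.

- For a variable, apply the postconditions of the events in the tuple to the valuation of $v$.
- For a Boolean connective, recurse.
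- For a node $\kappa_i$, look up the entry $(i,v,D)$.
- For an update node $U=[\mathcal E,e]\theta'$, evaluate $\mathrm{pre}(e)$ at the same tuple. If it fails, return true. Otherwise evaluate $\theta'$ at the tuple extended by $e$. This extended tuple is $\langle v,\tau^{D\cap C(U)}\rangle_{C(\theta')}$, so it has the required form.

Each node is visited at most once.

Let $C=\{U_1,\dots,U_q\}$. Apply the procedure, with $D=C$, to the preconditions of $\tau(U_1),\dots,\tau(U_q)$ in turn, and reject if one fails. Then apply it to $\theta$. Every $\kappa_i$ looked up lies in $\theta$ or in a precondition of an update whose body contains $\kappa_j$. In both cases $i<j$.

For the second assertion, apply the procedure to $\Phi$ at $w_0$. ∎

**Lemma 8.** For each $1\le\ell\le h$ there is a polynomial-time algorithm $\mathcal A_\ell$, with a $\Sigma^p_{h-\ell+1}$ oracle, that computes $\mathrm{Tab}^i_\ell(\sigma)$ from $i$, $\sigma$ and $\mathrm{Tab}^i_{\ell-1}(\sigma)$. Without postconditions, a $\Sigma^p_{h-\ell}$ oracle suffices.

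*Proof.* We use downward induction on $\ell$. The algorithm processes $j=1,\dots,i$ in order. Entries of level below $\ell$ are given, and nodes of level above $\ell$ contribute no entries.

Suppose that $\kappa_j=\hat K_c\theta$ has level $\ell$. At this point $\mathrm{Tab}^{j-1}_\ell(\sigma)$ is known. For each $v$ and $D$, the following nondeterministic procedure has an accepting run iff $\mathrm{val}_j(v,\sigma^D)$ is true.

1. Guess $v'\sim_c v$ and $\tau\approx_\ell\sigma^D$.
2. Read off $\mathrm{Tab}_\ell^{j-1}(\tau)$, using (T1) and (T2).
3. Run $\mathcal A_{\ell+1},\dots,\mathcal A_h$ to obtain $\mathrm{Tab}_h^{j-1}(\tau)$.
4. Apply Lemma 7 to $v'$ and $\tau$.

Since $h$ is fixed, this takes polynomial time. For $\ell=h$ it uses no oracle. For $\ell<h$ it uses a $\Sigma^p_{h-\ell}$ oracle, by induction. So each entry is obtained by one $\Sigma^p_{h-\ell+1}$ query, with the known table included in the query.

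Now suppose that there are no postconditions. We show that $\mathcal A_h$ needs no oracle. The induction above then lowers every oracle by one level.

Consider two existing tuples for the same context, with the same first coordinate and with $\approx_h$-related events. They have the same valuation and lie in the same class of every agent. So they are bisimilar and satisfy the same formulas.

For each $v'\sim_c v$ we may therefore construct $\tau$ greedily, starting from $\sigma^D$. Let $U_1,\dots,U_q$ be the context of $\kappa_j$. For $r=1,\dots,q$, choose any event in the $\approx_h$-class of $\sigma^D(U_r)$ whose precondition holds at the tuple built so far. By the preceding paragraph, earlier choices affect neither the availability of later events nor the final value of $\theta$.

All selections considered have the same table $\mathrm{Tab}_h^{j-1}$, by (T1). The procedure of Lemma 7 thus performs every test in polynomial time. ∎

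To decide the input, choose any selection $\sigma$, run $\mathcal A_1,\dots,\mathcal A_h$ with $i=n$, and apply Lemma 7. This gives
$$\mathrm{MC}^{\rm post}(\preceq)\in \mathrm P^{\Sigma_h^p}=\Delta^p_{h+1},\qquad \mathrm{MC}(\preceq)\in \mathrm P^{\Sigma_{h-1}^p}=\Delta^p_h .$$

## 6. Lower bounds in Theorem 2

Suppose that $\preceq$ is not total, and take incomparable agents $a,b$. Enlarge the audiences of $\alpha$ and $\beta$ to $\{c:a\preceq c\}$ and $\{c:b\preceq c\}$. These announcements respect $\preceq$ and leave the relations of $a$ and $b$ as before. No other agent occurs in any formula, so Theorem 1 gives PSPACE-hardness.

If $\preceq$ is total and $h=1$, then $\Delta_2^p$-hardness with postconditions is [HP, Theorem 1], with all agents given the same relations.

It remains to treat total preorders with $h\ge2$. We use the following standard $\Delta^p_{k+1}$-hard problem (see Krentel [K]).

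> Given a satisfiable formula $\Psi(X_1)=\forall X_2\exists X_3\cdots Q_kX_k\,\psi$, with free variables $X_1=(x_1,\dots,x_r)$, does its lexicographically greatest satisfying assignment make $x_r$ true?

To recall why it is hard, take a polynomial-time machine with a $\Sigma_k^p$ oracle. Let $X_1$ list claimed oracle answers, then certificates for the claimed positive answers, then auxiliary variables, and finally an output bit. The $\Pi^p_{k-1}$ condition $\Psi$ says that the certificates are valid and that the claimed answers produce this output. The greatest feasible sequence of answers is the correct one.

Take $k=h-1$ for $\mathrm{MC}(\preceq)$ and $k=h$ for $\mathrm{MC}^{\rm post}(\preceq)$. Choose an agent $a_j$ of each level $j$, and put $a=a_h$ and $b=a_1$. Let $A_j$ be the set of agents of level greater than $j$. Let $x_1,\dots,x_n$ enumerate $X_1\cup\dots\cup X_{h-1}$, with $X_1$ first.

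### The initial model

For $a$ and $b$, the initial model is $B_{2n+4}$. All other agents have the identity relation. The designated world is the red edge $f_1f_2$.

For $0\le i\le n$, let $e_i$ be the black edge $f_2f_{2i+1}$. Let $\nu_i$ be the formula saying "this edge is black, its left end has rank 2, and its right end has rank $2i+1$". It has size $O(n)$.

### Generating all assignments

For each $x_i\in X_j$ with $j\le h-1$, announce $(A_j;\top,\neg\nu_i)$. Read event $0$ as "$x_i$ is true" and event $1$ as "$x_i$ is false".

If $k=h$, also treat each $y\in X_h$ as a new propositional variable. For each such $y$, apply an event model with two events that no agent distinguishes. Both have precondition $\top$, and their postconditions are $y$ and $\neg y$.

All these event models respect $\preceq$. They will be followed by public announcements that delete only worlds satisfying $\nu_0$. Throughout, we identify each world with a pair $(e,g)$, where $e$ is an edge of $B_{2n+4}$ and $g$ assigns the variables processed so far.

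**Claim.** At every stage, all pairs $(e,g)$ with $e\notin\{e_0,\dots,e_n\}$ are present, and $\nu_i$ holds exactly at the present pairs $(e_i,g)$.

*Proof.* The first assertion implies the second, as follows. Each $a$-class or $b$-class lies over some vertex $f_i$. Classes over $f_0$ contain no black edge. Every other class contains one, because each $f_i$ with $i\ge1$ has a black edge outside $\{e_0,\dots,e_n\}$: use the edge to $f_4$ if $i$ is odd, and the edge to $f_{2n+3}$ if $i$ is even.

Red edges join classes over consecutive vertices, and every class over $f_i$ with $i\geq1$ has a red edge to a class over $f_{i-1}$. So every class over $f_i$ has rank $i$, which gives the second assertion.

The first assertion holds initially. The second assertion at one stage gives the first at the next, because preconditions fail only where some $\nu_i$ holds. ∎

In particular, the designated world always survives. Once all assignments have been generated, the following hold.

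- The world $(e_0,g)$ is present for every assignment $g$.
- For $i\ge1$, the world $(e_i,g)$ is present iff $g(x_i)=1$.
- The formula $x_i^*=\hat K_a\nu_i$ holds at $(e_0,g)$ iff $g(x_i)=1$. This is because $a$ belongs to $A_1,\dots,A_{h-1}$, and $e_0,e_i$ share their left end.
- $(e_0,g)\sim_{a_j}(e_0,g')$ iff $g$ and $g'$ agree on $X_1,\dots,X_{j-1}$.

### Evaluating $\Psi$

Let $\theta_{k+1}$ be $\psi$ with each $x_i$ replaced by $x_i^*$. For $j=k,\dots,2$, put
$$\theta_j=\begin{cases}\hat K_{a_j}(\nu_0\wedge\theta_{j+1})&\text{if }Q_j=\exists,\\ K_{a_j}(\nu_0\to\theta_{j+1})&\text{if }Q_j=\forall.\end{cases}$$
By downward induction, $\theta_j$ holds at $(e_0,g)$ iff $g$ satisfies $Q_jX_j\cdots Q_kX_k\psi$. In the inductive step, the modality for $a_j$ varies all of $X_j,\dots,X_k$. Among these blocks, the value of $\theta_{j+1}$ depends only on $X_j$.

### Selecting the greatest assignment

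Publicly announce $\nu_0\to\theta_2$. The surviving worlds $(e_0,g)$ are those for which $g$ satisfies $\Psi$. Then, for $i=1,\dots,r$, publicly announce
$$\neg\bigl(\nu_0\wedge\neg x_i^*\wedge\hat K_b(\nu_0\wedge x_i^*)\bigr).$$
These announcements do not change the meaning of any $x_i^*$. All worlds $(e_0,g)$ lie in the $b$-class of the designated world. So the $i$-th announcement removes the candidates with $x_i=0$ exactly when some remaining candidate has $x_i=1$.

At the end, the surviving candidates are those whose restriction to $X_1$ is the greatest satisfying assignment of $\Psi$. Hence $\hat K_b(\nu_0\wedge x_r^*)$ holds at the designated world iff that assignment makes $x_r$ true.

The reduction takes polynomial time. When $k=h-1$, it uses only the variable $p$ and semi-private announcements to $A_1,\dots,A_{h-1}$, with public announcements written as $(A_1;\varphi,\bot)$. This proves Theorem 2. ∎

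**Proof of Corollary 3.** If $A,B\in\mathcal F$ are incomparable, apply Theorem 1 with $a\in A\setminus B$ and $b\in B\setminus A$.

If $\mathcal F$ is a chain, put $c\preceq d$ when every member of $\mathcal F$ containing $c$ also contains $d$. This is a total preorder with $k+1$ classes, and all permitted announcements respect it. The sets $A_1,\dots,A_k$ used above are exactly the nontrivial members of $\mathcal F$. Both bounds follow. ∎

## 7. Tightness of Theorem 1

Consider the problem of evaluating an epistemic formula after a sequence of semi-private announcements. Each of the following restrictions puts it in $\Delta_2^p$ or in P.

1. **One announcement, or just one audience.** The updates respect a total preorder with at most two classes. The problem is in $\Delta^p_2$ by Theorem 2.
2. **One agent.** The problem is in P by Theorem 2.
3. **One initial world, or no variables.** All worlds have the same valuation at every stage. Every model that arises is bisimilar to a single world, so the problem is in P.
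4. **One event per announcement, or mutually exclusive preconditions.** The number of worlds never grows, so the problem is in P.
5. **A fixed finite set of announcements with propositional preconditions.** Such updates commute up to isomorphism. For $n\geq2$, applying $\gamma^n$ and applying $\gamma^2$ give bisimilar results: relate two tuples when they have the same initial world and use the same set of events. Each announcement therefore needs to be applied at most twice, so the problem is in P.

Thus Theorem 1 fails under each of these restrictions unless $\mathrm{PSPACE}=\Delta^p_2$.
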